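\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\nui}{\nu_\infty}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pf}{\noindent\emph{Proof.} }
\newcommand{\CVD}{\hfill$\Box$\medskip}

\title{Optimal multiplicity estimates and differential exponents\\
for Drinfeld quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

This paper is concerned with two questions coming from the work \cite{BP09} of Bosser and Pellarin.
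\begin{enumerate}
\item How large can the \emph{order of vanishing at infinity} of a Drinfeld quasi-modular form be, in terms of its weight and depth?
\item How large can its \emph{differential exponent} be?
\end{enumerate}
For the first question we find the best constant in the multiplicity estimate of \cite{BP09} for large weights, together with its analogues in higher depths. We also prove, for $q\geq4$, an inequality valid in all weights and depths whose cases of equality are completely determined. For the second question we obtain a sharp bound for every $q$.

\subsection{The classical setting.}

For $\mathbf{SL}_2(\ZZ)$, Kaneko and Koike \cite{KK} asked whether the largest order of vanishing in weight $w$ and depth $\leq l$ is the dimension of the space minus one. A Wronskian argument bounds this order by $(l+1)w/12$ (see \cite{Pe20}), so that for fixed $l$ it is asymptotic to the bound given by linear algebra. In positive characteristic this will turn out to be true for infinitely many depths, and false for infinitely many others.

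\subsection{The drinfeldian setting: our results.}

We keep the notation of \cite{BP09}. Thus $q=p^e$, $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, $K_\infty=\FF_q((1/\theta))$, $C$ is the completion of an algebraic closure of $K_\infty$, and $\Omega=C\setminus K_\infty$. Gekeler's functions $E,g,h$ of \cite{Ge} have weights $2,q-1,q+1$ and types $1,0,1$. Their expansions in the parameter at infinity $u$ lie in $A[[u]]$ and begin with $u$, $1$ and $-u$. We write $\tM=C[E,g,h]$ and $\Delta=-h^{q-1}$. The depth is the degree in $E$, and $\nui$ is the order in $u$. We also put
$$[i]=\theta^{q^i}-\theta,\qquad L_i=[i]\cdots[1],\qquad \ell_k=\frac{q^k-1}{q-1}.$$

Let $f_{l,w,m}$ be an \emph{extremal} element, that is, a non-zero element with maximal $\nui$, of the space $\tM^{\leq l}_{w,m}$ of forms of weight $w$, type $m$ and depth $\leq l$. We always assume $w\equiv2m\pmod{q-1}$. The orders occurring in this space are congruent to $m$ modulo $q-1$, so that for fixed $l$
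\begin{equation}\label{trivial}
\nui(f_{l,w,m})\geq(q-1)(\dim\tM^{\leq l}_{w,m}-1)=\frac{l+1}{q+1}\,w+O(1).
\end{equation}

\subsubsection{First part: orders of vanishing.}

Bosser and Pellarin constructed in \cite{BP09} two families $(x_j)$ and $(\xi_j)$, of depths $1$ and $q+1$. They proved that these forms are extremal (for $q\geq3$ in the case of $\xi_j$), and obtained in their Theorem 1.4 the estimate
\begin{equation}\label{old}
\nui(f)\leq(q^3+1)(w-l)\qquad\text{in depth }l\leq q^2.
\end{equation}
Pellarin \cite{Pe14} then showed that $\nui(f)\leq16q^3(3+2q)^2lw$ when $w$ is large in terms of $l$. The bound $252q(q^2-1)\,l(w-l)\max\{1,\log_q(w-l)\}$, valid for all $l\geq1$, is proved in \cite{BP11}. Finally, Hankel-type determinants $E_{j,k}$ ($j\geq0$, $k\geq1$) were introduced in \cite{BP13}. They have weight $(q^j+1)\ell_k$ and order
$$\nu_{j,k}:=q^j\,\frac{q^{2k}-1}{q^2-1}=\frac{q^k+1}{q+1}\,q^j\ell_k,$$
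and they are proportional to $x_j$ for $k=1$ and to $\xi_j$ for $k=2$.

Our first result holds for every $q$.

\begin{Theorem}\label{fixed}
Let $k\geq1$, let $r$ be a positive divisor of $k$, and let $l<q^k+q^{k-r}$. Every non-zero $f\in\tM^{\leq l}_{w,m}$ satisfies
$$\nui(f)\leq\frac{q^k+q^{k-r}}{q+1}\,w+O(w^{2/3}),$$
where the implied constant depends only on $q$ and $k$.
\end{Theorem}

\begin{Corollary}\label{limits}
Let $l$ be fixed and let $w\to\infty$.
\begin{enumerate}
\item If $\ell_k\leq l\leq q^k$ with $k\geq1$, then $\limsup\nui(f_{l,w,m})/w=\frac{q^k+1}{q+1}$.
\item If $l=q^k+q^{k-r}-1$ with $k,r$ as above, then $\nui(f_{l,w,m})\sim(q-1)\dim\tM^{\leq l}_{w,m}$.
\item For every $l$, we have $\liminf\nui(f_{l,w,m})/w=\frac{l+1}{q+1}$.
\end{enumerate}
\end{Corollary}

So the constant of Theorem \ref{fixed} is optimal for all $k$ and $r$. In particular, for large weights the factor $q^3+1$ in (\ref{old}) can be replaced by $\frac{q^2+1}{q+1}+o(1)$, and by nothing smaller.

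The next estimate is uniform in the depth.

\begin{Theorem}\label{uniform}
Let $f$ be a non-zero quasi-modular form of weight $w$ and depth $l\geq1$, and let $\ell_k\leq l<\ell_{k+1}$. For every $q$,
\begin{equation}\label{allq}
(q+1)\,\nui(f)\leq\max\{q^k+1,\ (2+4/q)\,l\}\,(w-l).
\end{equation}
If $q\geq4$, then
\begin{equation}\label{sharp}
\nui(f)\leq\frac{(q-1)l+2}{q+1}\,(w-l),
\end{equation}
with equality if and only if $f$ is proportional to one of the forms $E_{j,k}$.
\end{Theorem}

Inequality (\ref{allq}) contains the bound $c(q)\,l(w-l)$ conjectured in \cite{BP09,BP11}. For large $l$, the constant $1+\epsilon$ was suggested in \cite{BP09}. When $q\geq4$, Theorem \ref{uniform} shows that the best constant as $l\to\infty$ is $\frac{q-1}{q+1}$. The proof rests on the first assertion of the following result.

\begin{Theorem}\label{hankel}
For all $q$, $j\geq0$ and $k\geq1$, the form $E_{j,k}$ is irreducible in $\tM$ and has depth $\ell_k$. It is extremal if $q\geq3$, and also if $q=2$ and $k\leq j$.
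\end{Theorem}

\subsubsection{Second part: differential exponents.}

Let $(D_i)_{i\geq0}$ be the divided derivatives of \cite{BP08}. The differential exponent $\epsilon_D(f)\in\ZZ_{\geq0}\cup\{\infty\}$ is characterised by the following property: a power $n$ of $p$ satisfies $n\leq p^{\epsilon_D(f)}$ if and only if $f$ divides $D_if$ in $\tM$ for $0<i<n$. A form is \emph{differentially extremal} if it has the largest finite exponent in its weight, type and depth.

Powers of $h$ have infinite exponent. For $q\neq2,3$, all other forms have finite exponent by \cite[Theorem 3]{BP08}, which leaves the cases $q=2,3$ open. The forms $x_j$ are differentially extremal by \cite[Theorem 1.6]{BP09}, and the same property was expected there for the $\xi_j$.

\begin{Theorem}\label{exponent}
Let $q$ be arbitrary. If $f$ is a non-zero quasi-modular form of weight $w$ and depth $l$ which is not proportional to a power of $h$, then
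$$p^{\epsilon_D(f)}\leq q\,(w-l).$$
\end{Theorem}

Equality holds for all the forms $x_j$.

\begin{Corollary}\label{diffext}
For all $q,j,k$, the form $E_{j,k}$ is differentially extremal, of exponent $(j+k)e$. In particular this applies to all the forms $\xi_j$.
\end{Corollary}

\subsubsection{Final remarks.}

The use of resultants with forms of high order comes from \cite{BP09}, and the deformation in a variable $t$ from \cite{Pe14}. Evaluation of $t$ at roots of unity, which we use for Theorem \ref{fixed}, is a known source of modular forms with level (see \cite{PP}). We combine it with the splitting of a series by residue classes of exponents, familiar from Christol's theorem.

Two cases are not settled here. We do not know whether (\ref{sharp}) holds for $q=3$; it is false for $q=2$ by Remark \ref{eta}. Nor do we know the upper limit in Corollary \ref{limits} for the depths $q^k<l<\ell_{k+1}$ not covered by its second part.

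\section{Orders of vanishing and extremal forms.}

From now on, a \emph{form} is a non-zero isobaric element of $\tM$. We do not require it to have a type, so that divisors of forms are again forms. Theorems \ref{uniform} and \ref{exponent} will be proved in this generality. The \emph{degree} $d(f)=w(f)-l(f)$ is additive and satisfies $d(f)\geq l(f)$.

The monomials in $g,h$ of a given weight have distinct orders. Hence a form $\phi$ of depth $0$ satisfies
\begin{equation}\label{valence}
(q+1)\nui(\phi)\leq w(\phi).
\end{equation}
The resultant in $E$ of two forms $f_1,f_2$ has weight $l(f_1)d(f_2)+l(f_2)d(f_1)$.

\subsection{The family $(E_{j,k})$.}

Let $\boldsymbol f\mapsto\boldsymbol f^{(i)}$ be the endomorphism of $C[t][[u]]$ which fixes $t$ and raises $u$ and the elements of $C$ to the power $q^i$. Pellarin \cite{Pe14} constructed a series $\bd\in1+uA[t][[u]]$ such that, with $\bE=-h\bd^{(1)}$, we have $\bd(\theta)=1$, $\bE(\theta)=E$ and
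\begin{equation}\label{rec}
\bd=g\bd^{(1)}+(t-\theta^q)\Delta\bd^{(2)},\qquad
(t-\theta^{q^2})\bE^{(2)}=g^q\bE^{(1)}+\Delta\bE.
\end{equation}
Comparison with the recursion defining the forms $x_i$ in \cite{BP09} gives
\begin{equation}\label{xi}
\bE^{(i)}(\theta)=(-1)^{i+1}x_i/L_i,\qquad x_i=-g_iE-h_i,
\end{equation}
where $g_i,h_i\in A[g,h]$ and the $u$-expansion of $g_i$ begins with $1$.

If $\beta\geq a$, then $\bE^{(\beta)}(\theta^{q^a})=\bE^{(\beta-a)}(\theta)^{q^a}$. If $0\leq\beta<a$, then $\bE^{(\beta)}(\theta^{q^a})$ is a modular form. This follows from (\ref{rec}) by descending induction, starting from $\bd^{(a)}(\theta^{q^a})=1$ and $\bd^{(a-1)}(\theta^{q^a})=g^{q^{a-1}}$. In both cases the weight is $q^\beta+q^a$ and the type is $1$. Omitting the normalising scalar of \cite{BP13}, we set
$$E_{j,k}=\det\bigl(\bE^{(j+b)}(\theta^{q^a})\bigr)_{0\leq a,b<k}\in\tM^{\leq\ell_k}_{(q^j+1)\ell_k,\,k}.$$

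\subsubsection{Orders of minors.}

We need a small extension of the computation of $\nui(E_{j,k})$ made in \cite{BP13}, and we follow the same method.

\begin{Lemma}\label{minors}
Let $\lambda_0,\ldots,\lambda_{k-1}$ be $C$-linear forms on $C[t]$, applied coefficientwise to $C[t][[u]]$, and let $j\leq\beta_0<\cdots<\beta_{k-1}$. Then
$$\nui\bigl(\det(\lambda_a\bE^{(\beta_b)})\bigr)\geq\nu_{j,k}.$$
Equality holds if $\beta_b=j+b$ for all $b$ and the $\lambda_a$ are independent on the polynomials of degree $<k$.
\end{Lemma}

\Pf Write $\bd=\sum\delta_it^i$ and $\bE=\sum\varepsilon_it^i$. For $i\geq1$ we have $\nui(\delta_i)>0$, and (\ref{rec}) gives
$$\delta_i-g\delta_i^q+\theta^q\Delta\delta_i^{q^2}=\Delta\delta_{i-1}^{q^2}.$$
Hence $\nui(\delta_i)=q-1+q^2\nui(\delta_{i-1})$, so that $\nui(\delta_i)=\frac{q^{2i}-1}{q+1}$ and $\nui(\varepsilon_i)=\frac{q^{2i+1}+1}{q+1}$.

The determinant is the sum of the terms $\det(\lambda_at^{i_b})\prod_b\varepsilon_{i_b}^{q^{\beta_b}}$ over all tuples of distinct indices $i_b$. By the rearrangement inequality, each product has order at least
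$$\sum_{b=0}^{k-1}q^{j+b}\nui(\varepsilon_{k-1-b})=\nu_{j,k},$$
with equality only if $\beta_b=j+b$ and $i_b=k-1-b$ for all $b$.\CVD

\subsubsection{Depth and irreducibility.}

\begin{Proposition}\label{basic}
Let $j\geq0$ and $k\geq1$.
\begin{enumerate}
\item We have $\nui(E_{j,k})=\nu_{j,k}$ and $\nui(\partial E_{j,k}/\partial E)\geq\nu_{j,k-1}$.
\item The form $E_{j,k}$ has depth $\ell_k$ and degree $q^j\ell_k$, and it is not divisible by $h$.
\item We have $p^{\epsilon_D(E_{j,k})}\geq q^{j+k}$.
\end{enumerate}
\end{Proposition}

The second assertion corrects a remark, made without proof in the introduction of the arXiv version of \cite{BP13}, according to which the depth would be smaller for $k>2$.

\medskip

\Pf 1. The first claim is a case of Lemma \ref{minors}. The derivation $\partial/\partial E$ kills the rows of index $a\geq1$. The second claim therefore follows by expanding along the row $a=0$ and applying the lemma to the cofactors.

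2. By (\ref{xi}), the coefficient of $E^{q^a}$ in the entry $(a,b)$ has constant term $\prod_{a<i\leq j+b}(\theta^{q^a}-\theta^{q^i})^{-1}$ if $j+b\geq a$, and it is zero otherwise. Multiply the row $a$ by $\prod_{a<i<j+k}(\theta^{q^a}-\theta^{q^i})$. In both cases the constant term becomes $\pi_b(\theta^{q^a})$, where
$$\pi_b(t)=\prod_{j+b<i<j+k}(t-\theta^{q^i})$$
is monic of degree $k-1-b$. These values form, up to sign, a non-zero Vandermonde determinant. So the coefficient of $E^{\ell_k}$ in $E_{j,k}$ does not vanish at infinity.

3. Put $N=j+k$. Up to a sign and a power of $h$, the form $E_{j,k}$ is the determinant whose columns are the $\bd^{(\beta)}$, $j+1\leq\beta\leq N$, evaluated at the points $\theta^{q^a}$. By (\ref{rec}),
$$\bd^{(\beta)}-g^{q^\beta}\bd^{(\beta+1)}+(\theta^{q^{\beta+1}}-\theta^{q^N})\Delta^{q^\beta}\bd^{(\beta+2)}
=\Delta^{q^\beta}(t-\theta^{q^N})\bd^{(\beta+2)}.$$
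For $\beta=j+1,\ldots,N-1$, taken in this order, these are column operations, since the third term vanishes for $\beta=N-1$. After removing powers of $\Delta$, we are left with the column $\bd^{(N)}$ and the $k-1$ columns $(t-\theta^{q^N})\bd^{(\beta)}$, $j+3\leq\beta\leq N+1$. We repeat the process with the latter columns, and so on.

In the end each column is a polynomial in $t$ times some $\bd^{(\beta)}$ with $\beta\geq N$. Hence $E_{j,k}=h^S\psi$ with $S\geq0$ and $\psi\in C[[u^{q^N}]]$. Then $D_i\psi=0$ for $0<i<q^N$, while $h$ divides every $D_ih$ by \cite[Proposition 3.6]{BP08}.\CVD

The next proof uses Theorem \ref{exponent}, whose proof in Section \ref{sdiff} is independent of the present section.

\begin{Lemma}\label{irreducible}
The form $E_{j,k}$ is irreducible in $\tM$.
\end{Lemma}

\Pf Put $n=q^{j+k}$. Suppose that $E_{j,k}=f_1f_2$ with $f_1,f_2$ coprime. Proposition \ref{basic}, Leibniz's rule and induction on $i$ show that $f_1$ divides $D_if_1$ for $0<i<n$. As $h\nmid f_1$, Theorem \ref{exponent} gives $d(f_1)\geq n/q$ unless $f_1$ is constant. The same holds for $f_2$. But
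\begin{equation}\label{small}
d(E_{j,k})<n/(q-1)\leq2n/q.
\end{equation}
Hence $E_{j,k}=\phi^c$ with $\phi$ irreducible. The integer $c$ divides $\ell_k$, so it is prime to $p$, and $\epsilon_D(\phi)=\epsilon_D(\phi^c)$ by \cite[Lemma 3.1]{BP09}. Thus $d(\phi)\geq n/q$, and (\ref{small}) forces $c=1$.\CVD

\subsection{Estimates uniform in the depth.}

\begin{Proposition}\label{free}
Let $f$ be a form of depth $l\geq1$ and degree $d$ which is divisible by none of the $E_{j,k}$. Then
$$(q+1)\nui(f)<(2+4/q)\,l\,d.$$
\end{Proposition}

\Pf For $j\geq0$ and $k\geq1$, put
$$X=\frac{l}{q^k},\qquad Y=\frac{d}{q^{j+k}},\qquad\Phi(X,Y)=\frac{X+Y-q^{-2}}{XY}.$$
We first show that
\begin{equation}\label{key}
(q^2-1)\nui(f)<\Phi(X,Y)\,ld\qquad\text{if }X,Y\geq q^{-2}\text{ and }X+Y\leq1.
\end{equation}
Let $Z=E_{j,k}$ and $R=\mathbf{Res}_E(f,Z)$, which is non-zero by Lemma \ref{irreducible}. Its weight is $\ell_k(d+q^jl)$, so by (\ref{valence})
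\begin{equation}\label{upper}
(q^2-1)\nui(R)\leq(q^k-1)q^{j+k}(X+Y)<(q^2-1)\nu_{j,k}.
\end{equation}

Now $R$ is also the resultant in $W$ of $f(E+W,g,h)=f+f'W+\cdots$ and $Z(E+W,g,h)=Z+Z'W+\cdots$. Consider the two columns of the Sylvester matrix attached to $W^0$ and $W^1$. Their non-zero rows are among $(f,f')$, $(0,f)$, $(Z,Z')$, $(0,Z)$. Laplace expansion along these columns shows that $R$ lies in the ideal $(Z,f^2,fZ')$. By (\ref{upper}) and Proposition \ref{basic}, either $2\nui(f)\leq\nui(R)$ or $\nui(f)+\nu_{j,k-1}\leq\nui(R)$.

In the first case,
$$(q^2-1)\nui(f)<\tfrac12q^{j+2k}(X+Y)\leq q^{j+2k}(X+Y-q^{-2}).$$
In the second case,
$$(q^2-1)\nui(f)\leq q^{j+2k}(X+Y-q^{-2})-(d+q^jl-q^j).$$
Since $ld=q^{j+2k}XY$, this proves (\ref{key}).

It remains to find $j,k$ satisfying the conditions of (\ref{key}) with $\Phi(X,Y)\leq c:=(q-1)(2+4/q)$. For $X,Y\geq q^{-2}$, the function $\Phi$ is symmetric and non-increasing in each variable. Moreover,
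\begin{equation}\label{values}
\Phi\Bigl(\frac1{2q},\frac12\Bigr)=c,\qquad
\Phi\Bigl(\frac1{q+1},\frac1{q+1}\Bigr)=c-\Bigl(1-\frac1q\Bigr)^2.
\end{equation}
As $1\leq l\leq d$, there are $k\geq1$ and $j\geq0$ such that $X,Y\in\bigl(\frac1{q+1},\frac q{q+1}\bigr]$. If $X+Y\leq1$, we are done.

Otherwise put $U=\max\{X,Y\}$ and $V=\min\{X,Y\}$. If $Y\geq X$, replace $(j,k)$ by $(j+1,k)$. If $Y<X$, then $j\geq1$, and we replace $(j,k)$ by $(j-1,k+1)$. In both cases $U$ is replaced by $U/q$ and $V$ is unchanged. The conditions of (\ref{key}) now hold, because $U>1/2$ and $U/q+V\leq(1+1/q)U\leq1$. With $v=\min\{V,1/2\}$ we have $U\geq1-v$, whence
$$\Phi(U/q,V)\leq\Phi\Bigl(\frac{1-v}q,v\Bigr)=\frac{q-1/q}{1-v}+\frac{1-1/q}{v}.$$
The right-hand side is convex for $v\in[\frac1{q+1},\frac12]$, and its values at the endpoints are those in (\ref{values}). It is therefore at most $c$.\CVD

\subsubsection{Proof of Theorem \ref{uniform}.}

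Write $f=\phi\prod_iE_{j_i,k_i}$, where $\phi$ is divisible by no form of the family. We have $\ell_{k_i}\leq l$ and
$$(q+1)\nui(E_{j_i,k_i})=(q^{k_i}+1)\,d(E_{j_i,k_i}),\qquad q^{k_i}+1=(q-1)\ell_{k_i}+2.$$
By Proposition \ref{free}, or by (\ref{valence}) if $l(\phi)=0$, we also have $(q+1)\nui(\phi)\leq(2+4/q)\,l\,d(\phi)$. Adding these relations gives (\ref{allq}).

If $q\geq4$, then $2+4/q\leq q-1$, and (\ref{sharp}) follows. Equality holds exactly when $d(\phi)=0$ and $\ell_{k_i}=l$ for all $i$, that is, when $\phi$ is constant and the product has a single factor.\CVD

\begin{Remark}\label{eta}{\em
The irreducible form $\eta_0=-[1]E^q-g(Eg+h)$ of \cite{BP09} has $l=d=q$ and order $2q-1$. So $2+4/q$ cannot be replaced by $2$ in Proposition \ref{free}. For $q=2$, this form violates (\ref{sharp}).}
\end{Remark}

\subsection{Reduction modulo a prime.}

The following argument is in the spirit of the theory of Serre and Swinnerton-Dyer, whose drinfeldian analogue is in \cite{Ge}.

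\begin{Proposition}\label{modp}
Let $b\geq1$ and $w\leq q^b$. Every non-zero $f\in\tM^{\leq l}_{w,m}$ satisfies $(q+1)\nui(f)\leq w+l(q^b-1)$.
\end{Proposition}

\Pf We may suppose that $f$ is extremal. The conditions of vanishing are linear over $K$, so we may take $f\in A[E,g,h]$ with coprime coefficients. Denote by a bar the reduction modulo a prime of $A$ of degree $b$. This prime divides $L_b$ but not $L_{b-1}$.

By \cite[Lemma 2.8]{BP09} we have $g_{b-1}h_b-h_{b-1}g_b=\pm L_{b-1}h^{q^{b-1}}$. Since $h\nmid\bar g_b$, the polynomial $\bar x_b=-\bar g_bE-\bar h_b$ is irreducible. Its weight exceeds $w$, so it does not divide $\bar f$. Thus $R=\mathbf{Res}_E(\bar f,\bar x_b)$ is a non-zero isobaric polynomial in $g,h$, of weight at most $w+l(q^b-1)$.

The $u$-expansion of $\bar x_b$ is zero by (\ref{xi}). Hence $\nui(f)\leq\nui(\bar f)\leq\nui(R)$. We conclude by (\ref{valence}), which remains valid after reduction.\CVD

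\subsubsection{Proof of Theorem \ref{hankel}.}

The depth and the irreducibility were obtained above. The form $E_{j,k}$ gives equality in the bound of Proposition \ref{modp} with $b=j+k$. It is therefore extremal as soon as $(q^j+1)\ell_k\leq q^{j+k}$. This holds if $q\geq3$, and if $q=2$ and $k\leq j$.\CVD

\subsection{Fixed depth and large weight.}

Put $J=\Delta/g^{q+1}=-u^{q-1}+\cdots$, and write $\ord$ for the order in $J$. By (\ref{rec}), the series $\by=\bd/(g\bd^{(1)})$ satisfies
\begin{equation}\label{cf}
\by=1+\frac{(t-\theta^q)J}{\by^{(1)}},\qquad\by(\theta)=-\frac h{gE}.
\end{equation}
It follows that $\by\in1+JA[t][[J]]$, and that the coefficient of $J^i$ in any power of $\by$ has degree at most $i$ in $t$. Iterating (\ref{cf}), we get
\begin{equation}\label{homography}
\by=B_j(\by^{(j)}),
\end{equation}
where $B_j$ is a homography with coefficients in $A[t,J]$, of degree $<q^j$ in $J$. Its denominator at $\by^{(j)}$ is the unit $\by^{(1)}\cdots\by^{(j)}$. Its determinant does not vanish at $t=\theta$, nor at any $t$ algebraic over $\FF_q$.

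We fix $k$ and $r$ as in Theorem \ref{fixed} and set
$$Q=q^r,\qquad s=k/r,\qquad\kappa=(Q+1)Q^{s-1}=q^k+q^{k-r}.$$

\subsubsection{Expansion at a root of unity.}

Let $\zeta$ generate $\FF_Q^\times$, put $T=t-\zeta$, and write $\by=\sum_iy_iT^i$ with $y_i\in C[[J]]$. Let $\mathcal L=C(J,y_0,\ldots,y_{s-1})\subset C((J))$.

\begin{Lemma}\label{degree}
The extension $\mathcal L/C(J)$ is separable of degree $\kappa$.
\end{Lemma}

\Pf For all $a\geq0$ we have
\begin{equation}\label{taylor}
\by^{(a)}=\sum_iy_i^{q^a}(t-\zeta^{q^a})^i.
\end{equation}
Take $a=r$ and compare coefficients in (\ref{homography}). We find that $y_0$ is a homographic function of $y_0^Q$ over $C(J)$. For $i\geq1$ we find $y_i=\alpha y_i^Q+\alpha_i$ with $\alpha,\alpha_i\in C(J,y_0,\ldots,y_{i-1})$. So $\mathcal L$ is obtained by successive separable extensions of degrees at most $Q+1,Q,\ldots,Q$. If one of these degrees were smaller, the degree $\kappa'$ of $\mathcal L$ would be at most $Q^s=q^k$. It is thus enough to prove that $\kappa'\geq q^k+1$.

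We use Liouville's inequality in the following form. Fix finitely many elements of $\mathcal L$, and let $x\neq0$ be a linear combination of them with coefficients in $C[J]$ of degree $\leq H$. Then $x$ has at most $\kappa'H+O(1)$ poles in the function field $\mathcal L$, counted with multiplicity, so that
\begin{equation}\label{liouville}
\ord x\leq\kappa'H+O(1).
\end{equation}

Let $\lambda_0,\ldots,\lambda_{k-1}$ be the Taylor coefficients of orders $<s$ at the $r$ points $\zeta^{q^a}$, $0\leq a<r$. These linear forms are independent on the polynomials of degree $<k$. By (\ref{homography}) and (\ref{taylor}), they send $\by$ into $\mathcal L$.

Put $\be_\beta=\bE^{(\beta)}/(g^{\ell_\beta}\bE)$. Then (\ref{rec}) gives
$$\be_0=1,\qquad\be_1=\frac{1-\by}{t-\theta^q},\qquad(t-\theta^{q^{\beta+2}})\be_{\beta+2}=\be_{\beta+1}+J^{q^\beta}\be_\beta.$$
By induction, $\be_\beta$ is a combination of $1$ and $\by$ whose coefficients lie in $K(t)[J]$, have degree at most $q^\beta/(q^2-1)$ in $J$, and are regular at $t\in\FF_Q$. Hence $x=\det(\lambda_a\be_{j+b})_{0\leq a,b<k}$ is a combination of the monomials of degree $\leq k$ in the $\lambda_a\by$, with coefficients of degree at most $H=q^j\ell_k/(q^2-1)$.

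Division of all columns by the unit $\bd^{(1)}$ acts on the rows by an invertible triangular matrix over $C[[u]]$. Lemma \ref{minors} therefore gives $\nui(x)=\nu_{j,k}-k$, that is,
$$\ord x=(q^k+1)H-\frac k{q-1}.$$
Letting $j\to\infty$ in (\ref{liouville}), we obtain $\kappa'\geq q^k+1$.\CVD

\subsubsection{A multiplicity estimate for generic $t$.}

\begin{Proposition}\label{generic}
There is an integer $c>0$ with the following property. If $P\in C[t][J,Y]$ is non-zero, with $\deg_YP<\kappa$ and $\deg_JP\leq H$, then $\ord P(J,\by)<\kappa H+c$.
\end{Proposition}

\Pf Let $\mathcal K$ be an algebraic closure of $C(J)$ containing all the $y_i$. Let $v$ be the $T$-adic valuation on an algebraic closure of $\mathcal K((T))$. An automorphism $\sigma$ of $\mathcal K/C(J)$ acts coefficientwise on $\mathcal K((T))$. Any extension of it to the algebraic closure preserves $v$ and permutes the roots of $P$, viewed as a polynomial in $Y$.

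By Lemma \ref{degree}, there are $\kappa$ automorphisms $\sigma$ for which the series $\sigma\by$ are pairwise distinct modulo $T^s$. If a root $\rho$ of $P$ satisfied $v(\by-\rho)>s-1$, the corresponding $\kappa$ roots $\sigma\rho$ would be distinct, which is impossible. So $v(\by-\rho)\leq s-1$ for every root $\rho$.

Put $\by_*=\sum_{i<s}y_iT^i$, so that $v(\by-\by_*)\geq s$. Factoring $P$, we see that $P(J,\by)$ is non-zero, and that its first non-zero coefficient $x$ in powers of $T$ is also that of $P(J,\by_*)$. Thus $x$ is a combination of the monomials of degree $<\kappa$ in $y_0,\ldots,y_{s-1}$, with coefficients in $C[J]$ of degree $\leq H$. By (\ref{liouville}),
$$\ord P(J,\by)\leq\ord x\leq\kappa H+O(1),$$
which is the required bound.\CVD

\subsubsection{Proof of Theorem \ref{fixed}.}

Represent the type by $0\leq m<q-1$, and substitute $E=-h/(g\by(\theta))$ in $f$. A monomial $E^ig^ah^b$ of $f$ has $i+b=m+(q-1)i'$ with $0\leq i'\leq w/(q^2-1)+l$. Hence $f$ is the product of $h^m$, of a unit of $C[[u]]$ and of $P(J,\by(\theta))$, where $P\in C[J,Y]$ is non-zero and
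$$\deg_YP\leq l,\qquad\deg_JP\leq H:=\frac w{q^2-1}+l.$$
As $\nui(J)=q-1$, it suffices to prove that $\ord P(J,\by(\theta))\leq\kappa H+O(H^{2/3})$ for large $H$.

Let $j\geq1$, and put
$$t_j=\theta^{1/q^j},\qquad H'=\lfloor H/q^j\rfloor+l,\qquad N=\kappa H'+c.$$
Consider the linear map $P'\mapsto P'(J,\by)\bmod J^N$ on the polynomials with $\deg_YP'\leq l$ and $\deg_JP'\leq H'$. Its matrix has entries in $A[t]$ of degree $<N$, and it is injective over $C(t)$ by Proposition \ref{generic}. Some maximal minor is thus a non-zero element of $A[t]$ of degree $<N^2$. Now $t_j$ has degree $q^j$ over $K$. So, if
\begin{equation}\label{choice}
q^j\geq N^2,
\end{equation}
this minor does not vanish at $t_j$. In that case $\ord P'(J,\by(t_j))<N$ for every non-zero $P'\in C[J,Y]$ with the above degrees.

At $t=\theta$, (\ref{homography}) reads $\by(\theta)=B_j(\by(t_j)^{q^j})$. Multiply $P(J,B_j(Y))$ by the $l$-th power of the denominator of $B_j$. This gives a non-zero polynomial $P^*$, with $\deg_YP^*\leq l$ and $\deg_JP^*\leq H+lq^j$. Since $C$ is perfect, we can write
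$$P^*(J,Y^{q^j})=\sum_{0\leq i<q^j}J^iP_i(J,Y)^{q^j},\qquad\deg_YP_i\leq l,\quad\deg_JP_i\leq H'.$$
At $Y=\by(t_j)$, the orders of the non-zero summands are distinct modulo $q^j$. Under (\ref{choice}) we get
$$\ord P(J,\by(\theta))=\min_i\bigl\{i+q^j\ord P_i(J,\by(t_j))\bigr\}<q^jN\leq\kappa H+O(q^j).$$
Finally $N=O(H/q^j+1)$, so (\ref{choice}) can be achieved with $q^j=O(H^{2/3})$.\CVD

\noindent\emph{Proof of Corollary \ref{limits}.} The first part follows from Theorem \ref{fixed} with $r=k$, the bound being approached by the forms $E_{j,k}$ as $j\to\infty$. The second part follows from Theorem \ref{fixed} and (\ref{trivial}). The third follows from (\ref{trivial}) and Proposition \ref{modp}, applied with $w=q^b-1$ and $m=0$.\CVD

\section{Differential exponents.\label{sdiff}}

Let $n$ be a power of $p$. We call a holomorphic function on $\Omega$ \emph{$n$-flat} if it is killed by $D_1,\ldots,D_{n-1}$. Recall that $D_iz^\alpha=(-\tp)^{-i}\binom\alpha iz^{\alpha-i}$, where $\tp$ is the Carlitz period. For $\alpha\in\ZZ$, the binomial coefficients $\binom\alpha i$ with $0<i<n$ all vanish modulo $p$ if and only if $n$ divides $\alpha$. So the $n$-flat functions are those which are locally $n$-th powers, and their Laurent expansions involve only exponents divisible by $n$.

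We will use \cite[Proposition 3.2]{BP09}: if $n\leq p^{\epsilon_D(f)}$, then $f/h^{\nui(f)}$ is $n$-flat.

\subsection{The leading coefficient.}

\begin{Lemma}\label{leading}
Let $f$ be a form of depth $l$ and degree $d$, and let $\phi$ be the coefficient of $E^l$ in $f$. Let $s$ be an integer such that $f/h^s$ is $n$-flat. Then $n$ divides $\mu:=d-(q+1)s$, and
$$\phi/h^s=\sum_{i=0}^lG_i(z)z^i$$
for some $n$-flat functions $G_0,\ldots,G_l$.
\end{Lemma}

\Pf We use a variant of the associated polynomial of \cite{BP08}. Put
$$G(z,\xi)=(-\tp)^lh^{-s}(z-\xi)^l\,f\Bigl(E-\frac1{\tp(z-\xi)},g,h\Bigr)=\sum_{i=0}^lG_i(z)\xi^i.$$
Then $G(z,z)=\phi/h^s$.

Let $\xi\in K$, and choose $\gamma\in\mathbf{SL}_2(A)$ with $\gamma(\xi)=\infty$. Its factor of automorphy is $c(z-\xi)$ with $c\neq0$, and by \cite[(8.4)]{Ge}
$$E(\gamma z)=c^2(z-\xi)^2\Bigl(E(z)-\frac1{\tp(z-\xi)}\Bigr).$$
Hence $(f/h^s)(\gamma z)$ is a non-zero constant multiple of $(z-\xi)^\mu G(z,\xi)$. The latter function of $z$ is therefore $n$-flat.

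For $0<i<n$, the function $D_i\bigl((z-\xi)^\mu G\bigr)$ is a Laurent polynomial in $z-\xi$ whose coefficients do not depend on $\xi$. It vanishes for all $\xi\in K$, so these coefficients are zero. The coefficient of $(z-\xi)^{\mu-i}$ is $(-\tp)^{-i}\binom\mu i\phi/h^s$. Thus $n$ divides $\mu$. It follows that $G(\cdot,\xi)$ is $n$-flat for all $\xi\in K$, and so are the $G_i$.\CVD

\subsection{Proof of Theorem \ref{exponent}.}

Let $f$ have depth $l$ and degree $d$, and put $s=\nui(f)$. Suppose that some power $n$ of $p$ satisfies $qd<n\leq p^{\epsilon_D(f)}$. We must show that $f$ is proportional to $h^s$. Lemma \ref{leading} applies, and $\phi$ is a modular form for $\mathbf{SL}_2(A)$ of weight $d-l$.

For $i\geq-1$, choose a radius $\rho_i\in|C^\times|$ with $q^i<\rho_i<q^{i+1}$, in such a way that $\rho_{-1}\rho_0=1$ and $\phi$ has no zero on the circles $|z|=\rho_i$. Let $\sigma_i$ be the exponent of the dominant term of the Laurent expansion of $\phi$ on $|z|=\rho_i$.

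The affinoid
$$\{z:\ |z|\leq\rho_{i+1},\ \ |z-c\theta^{i+1}|\geq\rho_i\text{ for all }c\in\FF_q\}$$
is contained in $\Omega$. By the argument principle and the $A$-periodicity of $\phi$, it contains $\sigma_{i+1}-q\sigma_i$ zeros of $\phi$. Since $1/u=\tp z\prod_{a\in A\setminus\{0\}}(1-z/a)$, the dominant exponent of $u$ on $|z|=\rho_i$ is $-q^{i+1}$. So $\sigma_i=-q^{i+1}\nui(\phi)\leq0$ for large $i$. Finally, $\phi(-1/z)=z^{d-l}\phi(z)$. Altogether,
\begin{equation}\label{slopes}
q\sigma_i\leq\sigma_{i+1}\leq0\quad(i\geq-1),\qquad\sigma_{-1}+\sigma_0=-(d-l).
\end{equation}
The function $h$ has no zero in $\Omega$, so the same count shows that its dominant exponent is $-q^{i+1}$ for every $i\geq-1$.

By Lemma \ref{leading}, all the exponents in the Laurent expansions of $\phi/h^s$ belong to $\{0,\ldots,l\}+n\ZZ$. Hence there are integers $\beta_i$ such that
$$0\leq\beta_i\leq l,\qquad\beta_i\equiv\sigma_i+q^{i+1}s\pmod n.$$
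By (\ref{slopes}) we have $\beta_{-1}+\beta_0\equiv l-\mu\equiv l\pmod n$. As $l<n$, this gives
$$\beta_{-1}+\beta_0=l.$$
Next, we have
$$\beta_{i+1}\equiv q\beta_i+(\sigma_{i+1}-q\sigma_i)\pmod n.$$
For $i=-1,0$, it follows from (\ref{slopes}) that the right-hand side lies between $0$ and $ql+q(d-l)=qd<n$. So the congruence is an equality, and $\beta_{i+1}\geq q\beta_i$. Therefore
$$l=\beta_{-1}+\beta_0\leq(q^{-2}+q^{-1})\beta_1\leq\tfrac34\,l,$$
and $l=0$.

Then $f/h^s$ is an isobaric polynomial in $g,h$ of weight $\mu$, with $0\leq\mu\leq d<n$. Since $n$ divides $\mu$, this weight is zero and $f/h^s$ is constant.\CVD

\subsection{Differential extremality of the forms $E_{j,k}$.}

\noindent\emph{Proof of Corollary \ref{diffext}.} Let $f$ be any form with the weight and depth of $E_{j,k}$. Its depth is positive, so Theorem \ref{exponent} applies, and (\ref{small}) gives $p^{\epsilon_D(f)}<2q^{j+k}$. Hence $\epsilon_D(f)\leq(j+k)e$. By Proposition \ref{basic}, the form $E_{j,k}$ attains this value.\CVD

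\end{document}
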